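\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=2.9cm]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\tW}{\widetilde W}
\newcommand{\alc}{\mathbf c}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\SL}{SL}
\title{Fourier positivity of spherical functions\\ via rank-one orbits and foldings}
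\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a semisimple group over a local field and $A$ a maximal split
torus. We prove that every positive definite spherical function that vanishes
at infinity has a strictly positive Fourier transform on $A$. Bj\"orklund,
Liu, Yu and Zhang proved this for the unitary principal series; our result
covers the whole spherical unitary dual and does not use its classification.
We obtain the same positivity for affine Hecke algebras with arbitrary real
parameters $q_s>1$, with a lower bound that is uniform over all unitary
modules having a given spectral gap.
\end{abstract}

\medskip
\noindent\textbf{Keywords.} Spherical functions, complementary series,
Fourier positivity, affine Hecke algebras, Coxeter groups.

\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 43A90. Secondary 22E46, 22E50, 20C08, 33D52.

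\section{Introduction}\label{sec:intro}

The group $\SL_3(\R)$ acts unitarily on the square integrable functions on
the projective plane. On the diagonal matrices $e^x$, $x_1+x_2+x_3=0$, the
matrix coefficient of the constant function is
$\varphi(e^x)=\int_{S^2}|e^xu|^{-3/2}\,du$. This function of $x$ is positive
definite, so its Fourier transform is nonnegative. In fact the transform has
no zeros, because up to a positive constant it equals
\begin{equation}\label{eq:example}
 \prod_{j=1}^3\Bigl|\Gamma\Bigl(\frac14+\frac{i\xi_j}2\Bigr)\Bigr|^2,
 \qquad \xi_1+\xi_2+\xi_3=0 .
\end{equation}

This representation is not tempered. For a general non-tempered
representation one has no product formula to inspect, and Bochner's theorem
does not exclude zeros. Can the Fourier transform of a positive definite
spherical function vanish at some frequency? We show that it cannot, for any
semisimple group over any local field. Consequently the asymptotic variance
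of a nonconstant spherical observable under a split torus is never zero.

The value of the transform at a frequency $\xi$ is the squared length of the
spherical vector for a positive semidefinite Hermitian form. To show that
this length is not zero, we exhibit a linear functional that vanishes on null
vectors and can be evaluated on the spherical vector. For real groups, an
induction on the rank reduces the problem to a single one-parameter subgroup.
The functional is then an integral over an orbit in a rank-one flag manifold,
and its value is a beta function. For Hecke algebras, the null vectors are
determined by a sum over the affine Weyl group. The functional comes from
folding the apartment once across each simple wall
(Figure~\ref{fig:fold}), and its value is a product with one factor for each
fold.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[font=\small]
 \begin{scope}[xshift=-3cm]
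  \fill[black!15] (0,0) -- (0:1.3) arc (0:60:1.3) -- cycle;
  \foreach \t in {0,60,120,180,240,300} \draw[black!60] (0,0) -- (\t:1.3);
  \node at (0,-2) {Weyl chambers};
 \end{scope}
 \begin{scope}[xshift=3cm]
  \fill[black!15] (0,0) -- (0:1.3) arc (0:60:1.3) -- cycle;
  \foreach \t in {180,300} \draw[black!40,dashed] (0,0) -- (\t:1.3);
  \foreach \t in {0,60,120,240} \draw[thick,->] (0,0) -- (\t:1.3);
  \node at (0:1.65) {$\omega_1^+$};
  \node at (60:1.6) {$\omega_2^+$};
  \node at (120:1.6) {$\omega_1^-$};
  \node at (240:1.6) {$\omega_2^-$};
  \node at (0,-2) {Cones of the folding};
 \end{scope}
\end{tikzpicture}
\caption{Type $A_2$. The composition of the two simple folds is linear on
four cones. A lattice sum over these cones factors into two rank-one sums.}
\label{fig:fold}
\end{figure}

\subsection{Background}\label{sec:background}

Spherical functions are positive mixtures of exponentials in several senses.
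Harish-Chandra's integral gives such a representation in the spectral
variable \cite[Chapter~IV]{GGA}. R\"osler \cite{Ro} found its analogue for
the Dunkl kernel, and McSwiggen and Sahi \cite{MS} found it for the
Opdam--Cherednik kernel. Here we consider the space variable. In rank one,
positivity in this variable can be read off from the addition formula of
Flensted-Jensen and Koornwinder \cite{FK}. For tempered parameters in type
$A$ it is visible in the Mellin--Barnes integral of Kharchev and Khoroshkin
\cite{KK}.

The closest earlier result is due to Bj\"orklund, Liu, Yu and Zhang. They
proved strict positivity of the Fourier transform for the unitary spherical
principal series \cite[Theorem~A]{BLYZ}. They deduced it for the positive
definite bi-invariant functions that are integrable on the torus and whose
spherical Bochner measure gives positive mass to that series
\cite[Corollary~1.1]{BLYZ}. This hypothesis leaves out the complementary
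series and all other non-tempered spherical representations, including the
one in \eqref{eq:example}. Theorem~\ref{thm:main} removes it. The value at
the trivial frequency is of particular interest, since it is the variance in
the central limit theorem of Bj\"orklund and Gorodnik \cite{BG}.

A Hecke algebra with real parameters need not come from a group. There
nonnegativity is a consequence of the theorem of Bo\.zejko and Speicher on
contractions satisfying braid relations \cite{BS}. J\o rgensen, Proskurin and
Samo\u{\i}lenko determined the kernel of the resulting operator for symmetric
groups \cite{JPS}. Section~\ref{sec:coxeter} adapts the arguments of these
two papers to the groups that we need.

\subsection{Main results}\label{sec:main}

We consider triples $(G,K,A)$ of two kinds.
\begin{itemize}
\item \emph{Real groups.} $G=KAN$ is a connected noncompact semisimple Lie
group with finite centre, with an Iwasawa decomposition. Complex groups are
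included.
\item \emph{Non-archimedean groups.} $G$ is the group of rational points of
an isotropic connected semisimple group over a non-archimedean local field,
$A$ is the group of points of a maximal split torus, and $K$ is the
stabilizer of a special vertex in the apartment of $A$.
\end{itemize}
Let $\widehat A$ be the group of unitary characters of $A$ that are trivial
on $A\cap K$. Let $\mathcal P$ be the set of continuous, positive definite,
bi-$K$-invariant functions on $G$. The spectral measure $m_\psi$ of
$\psi\in\mathcal P$ is defined by
$\psi(a)=\int_{\widehat A}\overline{\xi(a)}\,dm_\psi(\xi)$ for $a\in A$. If
$\psi|_A$ is integrable, then it vanishes at infinity and $m_\psi$ has the
continuous density
\[
 \widehat\psi(\xi)=\int_A\psi(a)\,\xi(a)\,da .
\]

\begin{theorem}\label{thm:main}
Let $\psi\in\mathcal P$ be nonzero, and suppose that $\psi|_A$ vanishes at
infinity. Then $m_\psi$ has a lower semicontinuous density with values in
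$(0,\infty]$. If $\psi|_A$ is integrable, which is automatic when $\psi$ is a
spherical function, then
\begin{equation}\label{eq:main}
 \widehat\psi(\xi)>0\qquad\text{for every }\xi\in\widehat A .
\end{equation}
\end{theorem}

Applying \eqref{eq:main} with $\xi=1$ to a covariance function gives the
following.

\begin{corollary}\label{cor:variance}
Let $G$ act measurably on a standard probability space, preserving the
measure. Let $f\in L^2$ be $K$-invariant and nonconstant. If
$a\mapsto\Cov(f\circ a^{-1},f)$ is integrable on $A$, then
$\int_A\Cov(f\circ a^{-1},f)\,da>0$.
\end{corollary}

The non-archimedean case comes from a theorem on Hecke algebras. Let $W$ be
an affine Weyl group acting cocompactly on a Euclidean space $E$ of dimension
$r\ge1$. Fix an alcove $\alc$ having the origin as a special vertex. Let $S$
be the set of reflections in the walls of $\alc$, and let $S_1,\dots,S_d$ be
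its irreducible components. The stabilizer $W_0$ of the origin is generated
by $r$ elements $s_1,\dots,s_r$ of $S$. Let $\Lambda\subset E$ be a lattice
whose translations $t_\mu$ normalize $W$ and include all translations in $W$.
Then
\[
 \tW=\Lambda\rtimes W_0=W\rtimes\Omega,
\]
where $\Omega$ is the stabilizer of $\alc$. The length $\ell(w)$ is the
number of walls separating $\alc$ from $w\alc$.

Fix real numbers $q_s>1$, $s\in S$, that agree on generators conjugate in
$\tW$. The Hecke algebra $\cH$ is the $*$-algebra with basis
$(U_w)_{w\in\tW}$ and relations
\[
 U_uU_w=U_{uw}\ \text{ if }\ell(uw)=\ell(u)+\ell(w),\qquad
 (U_s-1)(q_sU_s+1)=0,\qquad U_w^*=U_{w^{-1}} .
\]
The usual generators are $T_s=q_sU_s$. A \emph{unitary module} is a Hilbert
space $\cM$ with a unital $*$-representation of $\cH$. It has \emph{gap}
$\delta>0$ if
\[
 \Delta_j:=\sum_{s\in S_j}(1-U_s)\ge\delta\quad\text{on }\cM
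 \qquad(1\le j\le d).
\]
Each $\Delta_j$ is nonnegative, commutes with $U_\gamma$ for
$\gamma\in\Omega$, and has a submodule as its kernel. A vector $v$ is
\emph{spherical} if $U_{s_i}v=v$ for $1\le i\le r$. For such a vector put
\[
 \varphi_v(\mu)=\langle U_{t_\mu}v,v\rangle,\qquad
 \widehat\varphi_v(\xi)=\sum_{\mu\in\Lambda}\varphi_v(\mu)\,\xi(\mu)
 \qquad(\xi\in\widehat\Lambda).
\]
The number $\langle U_wv,v\rangle$ depends only on $W_0wW_0$. Hence it equals
$\varphi_v(w0)$, and $\varphi_v$ is $W_0$-invariant.

\begin{theorem}\label{thm:hecke}
For each $\delta>0$ there is $c>0$, depending only on $\cH$ and $\delta$,
with the following property. If $v$ is a spherical vector in a unitary module
with gap $\delta$, then $\varphi_v$ is summable and
\begin{equation}\label{eq:hecke}
 c\,\|v\|^2\le\widehat\varphi_v(\xi)\le c^{-1}\|v\|^2
 \qquad\text{for every }\xi\in\widehat\Lambda .
\end{equation}
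\end{theorem}

In higher rank, Kazhdan's property makes the constant independent of the
representation.

\begin{corollary}\label{cor:riesz}
Let $G$ be non-archimedean, simply connected and almost simple, of split rank
at least two. There is $c>0$ such that
\[
 c\,\|v\|^2\sum_a|z_a|^2\le\Bigl\|\sum_az_a\pi(a)v\Bigr\|^2
 \le c^{-1}\|v\|^2\sum_a|z_a|^2
\]
for every unitary representation $\pi$ without nonzero invariant vectors,
every $K$-fixed vector $v$, and every finitely supported family $(z_a)$
indexed by $A/(A\cap K)$.
\end{corollary}

The proof of Theorem~\ref{thm:hecke} has four steps.
\begin{enumerate}
\item[(a)] \emph{Null vectors.} We write $\widehat\varphi_v(\xi)$ as a value
of a positive semidefinite form, and reduce its positivity to the existence
of a certain linear functional.
\item[(b)] \emph{Plane waves.} A finite-dimensional module maps to functions
on $\tW$, and $v$ becomes an exponential.
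\item[(c)] \emph{Folding.} We compose these functions with $r$ folds and sum
over $\Lambda$. For a suitable order of the folds, the resulting functional
does not vanish on $v$.
\item[(d)] \emph{Uniformity.} A compactness argument gives the constant $c$
and covers infinite-dimensional modules.
\end{enumerate}

We do not prove the archimedean counterpart of Theorem~\ref{thm:hecke}, which
would concern Heckman--Opdam functions with arbitrary real multiplicities;
see Section~\ref{sec:limits}.

Real groups are treated in Section~\ref{sec:real}.
Section~\ref{sec:coxeter} contains the facts on Coxeter groups used in
step~(a). Section~\ref{sec:hecke} proves Theorem~\ref{thm:hecke} and deduces
the results for non-archimedean groups. Explicit formulas are collected in
Section~\ref{sec:examples}.

\section{Real groups}\label{sec:real}

\subsection{Reduction to spherical functions}

This subsection applies to both kinds of groups. We will prove the following
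alternative, in Section~\ref{sec:orbit} for real groups and in
Section~\ref{sec:padic} for non-archimedean groups.

\begin{proposition}\label{prop:alt}
There are finitely many noncompact closed subgroups $A_j\subset A$ such that
every positive definite spherical function $\varphi$ either equals $1$ on
some $A_j$, or is integrable on $A$ and satisfies $\widehat\varphi>0$
everywhere.
\end{proposition}

\begin{lemma}\label{lem:mix}
If Proposition~\ref{prop:alt} holds for $G$, then so does
Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
By the Bochner--Godement theorem \cite[Chapter~9]{Wo},
$\psi=\int\varphi\,d\nu(\varphi)$ for a nonzero finite measure $\nu$ on the
positive definite spherical functions. Thus $m_\psi=\int m_\varphi\,d\nu$.
The mass that $m_\psi$ gives to the annihilator $A_j^\perp$ is the limit of
the averages of $\psi$ over F\o lner sets of $A_j$. It is zero because
$\psi|_A$ vanishes at infinity. If $\varphi=1$ on $A_j$, then
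$m_\varphi(A_j^\perp)=1$. So $\nu$-almost every $\varphi$ satisfies the
second alternative. In particular $\psi$ does, if it is itself spherical.

It follows that $m_\psi$ has the density
$h(\xi)=\int\widehat\varphi(\xi)\,d\nu(\varphi)>0$, which is lower
semicontinuous by Fatou's lemma. If $\psi|_A$ is integrable, then
$\widehat\psi=h$ almost everywhere. Given $\xi$, choose $\xi_n\to\xi$ with
$\widehat\psi(\xi_n)=h(\xi_n)$. Then
$\widehat\psi(\xi)=\lim h(\xi_n)\ge h(\xi)>0$.
\end{proof}

\subsection{A rank-one orbit}\label{sec:orbit}

Let $G$ be a real group and $A=\exp\fa$. Define $H(g)\in\fa$ by
$g\in Ke^{H(g)}N$. Let $M$ be the centralizer of $A$ in $K$, let $\vartheta$
be the Cartan involution, and put $\overline N=\vartheta N$. Let $\rho$ be
the half-sum of the positive restricted roots, counted with multiplicity.
Every spherical function has the form
\[
 \varphi_\lambda(g)=\int_Ke^{(\lambda-\rho)(H(gk))}\,dk,
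 \qquad\lambda\in\fa_\C^*,\quad\re\lambda\text{ dominant}.
\]
For such $\lambda$ we use four standard facts.
\begin{enumerate}
\item[(F1)] For $g,h\in G$ one has
$\varphi_\lambda(gh)=\int_Ke^{(\lambda-\rho)(H(gk))}
e^{-(\lambda+\rho)(H(h^{-1}k))}\,dk$ \cite[Chapter~III, \S1]{GASS}.
\item[(F2)] The functions $k\mapsto e^{-(\lambda+\rho)(H(h^{-1}k))}$,
$h\in G$, span a dense subspace of $C(K/M)$. This is the cyclicity of the
spherical vector, or equivalently the injectivity of the Poisson transform
\cite{Ko}, \cite[Chapters~II and~III]{GASS}.
\item[(F3)] For dominant $x\in\fa$ one has
$|\varphi_\lambda(e^x)|\le\varphi_{\re\lambda}(e^x)
\le C(1+|x|)^Ce^{(\re\lambda-\rho)(x)}$ \cite[\S4.6]{GV}.
\item[(F4)] If $G$ is simple and $\varphi_\lambda\ne1$ is positive definite,
then $(\rho-\re\lambda)(x)>0$ for all dominant $x\ne0$
\cite[Chapter~IV, \S5]{BW}.
\end{enumerate}

Suppose that $G$ is simple, and let $\beta$ be the highest restricted root.
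We choose a nonzero vector $\omega$ on an edge of the closed dominant chamber
such that
\begin{equation}\label{eq:omega}
 \omega^*:=-s_\beta\omega\quad\text{is dominant.}
\end{equation}
If the restricted root system has type $A$, we take the first fundamental
coweight, so that $\omega^*$ is the last one. In all other types, including
$BC$, the root $\beta$ is orthogonal to all simple roots but one, and we take
$\omega=\omega^*=\beta^\vee$. Put $a_t=e^{t\omega}$.

\begin{lemma}\label{lem:line}
Let $G$ be simple and let $\varphi\ne1$ be a positive definite spherical
function. Then $\int_\R\varphi(a_t)e^{i\tau t}\,dt>0$ for every $\tau\in\R$.
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_\lambda=\langle\pi(\cdot)v,v\rangle$ with $\pi$
unitary and $\re\lambda$ dominant. The cocycle identity for $H$ and (F1) give
\begin{equation}\label{eq:dom}
 |\varphi(ga_th)|\le C\,\varphi_{\re\lambda}(a_t)
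\end{equation}
for $g,h$ in any fixed compact set. By (F3) and (F4) the right side decays
exponentially as $|t|\to\infty$. Hence
\[
 \mathcal B(y,y')=\int_\R\langle\pi(a_t)y,y'\rangle e^{i\tau t}\,dt
\]
is defined on the span of $\pi(G)v$. It is positive semidefinite, since
$\mathcal B(y,y)$ is a value of the Fourier transform of an integrable
positive definite function.

Suppose that $\mathcal B(v,v)=0$. By Cauchy--Schwarz, (F1) and Fubini's
theorem, for all $h\in G$,
\[
 0=\mathcal B(\pi(h)v,v)=\int_KI(k)\,e^{-(\lambda+\rho)(H(h^{-1}k))}\,dk,
 \qquad
 I(k)=\int_\R e^{(\lambda-\rho)(H(a_tk))}e^{i\tau t}\,dt .
\]
Here $I\in L^1(K/M)$, with norm at most
$\int\varphi_{\re\lambda}(a_t)\,dt$. So $I=0$ almost everywhere by (F2). We
obtain a contradiction by finding a point where $I$ is continuous and
nonzero.

Choose $X$ in the root space of $\beta$ with $[X,-\vartheta X]=\beta^\vee$,
and put $k_*=\exp\frac\pi4(X+\vartheta X)$. In the corresponding copy of
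$\mathfrak{sl}_2$ this is the rotation by $\pi/4$. Therefore $k_*^2$
represents $s_\beta$, and both $k_*$ and $k_*^{-1}$ lie in the open set
$\overline NMAN$. For $k=\bar nman$ we have
\[
 H(a_tk)=H(a_t\bar na_t^{-1})+t\omega+\log a .
\]
Since $\omega$ is dominant, this gives $H(a_tk)=t\omega+O(1)$ for $t\ge0$,
uniformly for $k$ near $k_*$. For $t\le0$ we have
$H(a_tk)=H(e^{|t|\omega^*}k_*^{-2}k)$. By \eqref{eq:omega}, the same argument
near $k_*^{-1}$ gives $H(a_tk)=|t|\omega^*+O(1)$. Now (F4) and dominated
convergence show that $I$ is continuous near $k_*$.

Put $b=\beta(\omega)>0$ and write $\omega=\frac b2\beta^\vee+\omega'$. Then
$\beta(\omega')=0$ and $\omega^*=\frac b2\beta^\vee-\omega'$. The Iwasawa
decomposition of $\SL_2(\R)$ gives
$H(a_tk_*)=t\omega'+\frac12\log\cosh(bt)\,\beta^\vee$. Set
\[
 u=\frac{(\rho-\lambda)(\omega)-i\tau}{2b},\qquad
 u^*=\frac{(\rho-\lambda)(\omega^*)+i\tau}{2b}.
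\]
Both numbers have positive real part by (F4), and
\[
 I(k_*)=\int_\R\frac{e^{-b(u-u^*)t}}{\cosh(bt)^{u+u^*}}\,dt
 =\frac{2^{u+u^*-1}}b\,\frac{\Gamma(u)\Gamma(u^*)}{\Gamma(u+u^*)}\ne0 .
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alt} for real groups]
Let the $A_j$ be the intersections of $A$ with the noncompact simple factors
of $G$. A spherical function is the product of its restrictions to these
factors. We may therefore assume that $G$ is simple and $\varphi\ne1$. Then
$\varphi|_A$ is integrable by (F3) and (F4). We prove $\widehat\varphi>0$ by
induction on $\dim\fa$. For $\dim\fa=1$ this is Lemma~\ref{lem:line}.

Let $\dim\fa>1$. Let $L$ be the connected subgroup whose Lie algebra is the
derived algebra of the centralizer of $\omega$. It is semisimple with finite
centre, and $K\cap L$ is a maximal compact subgroup. Since $\omega$ lies on
an edge of the chamber, the roots vanishing on $\omega$ span $\omega^\perp$.
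Thus $A'=\exp\omega^\perp$ is an Iwasawa torus of $L$.

Fix $\xi\in\widehat A$ and define
\[
 \psi(l)=\int_\R\varphi(la_t)\,\xi(a_t)\,dt\qquad(l\in L).
\]
This function is continuous by \eqref{eq:dom}. As $a_t$ commutes with $L$, it
is bi-invariant under $K\cap L$. For the same reason
$\sum z_i\bar z_j\psi(l_j^{-1}l_i)=\mathcal B(y,y)\ge0$, where
$y=\sum z_i\pi(l_i)v$ and $\mathcal B$ is the form above with
$e^{i\tau t}=\xi(a_t)$. Lemma~\ref{lem:line} gives $\psi(e)>0$, and
$\psi|_{A'}$ is integrable by Fubini's theorem. By the induction hypothesis
and Lemma~\ref{lem:mix}, Theorem~\ref{thm:main} holds for $L$. With
compatible Haar measures we conclude that
$\widehat\varphi(\xi)=\widehat\psi(\xi|_{A'})>0$.
\end{proof}

\section{Sums over Coxeter groups}\label{sec:coxeter}

In the next proposition $(W,S)$ is any Coxeter system with $S$ finite. For
operators $B_s$ satisfying the braid relations, $B_w$ denotes the product
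along a reduced word for $w$. The proof follows \cite{BS} for the positivity
and \cite{JPS} for the kernel.

\begin{proposition}\label{prop:sum}
Let $B_s$, $s\in S$, be self-adjoint contractions on a finite-dimensional
Hilbert space. Suppose that they satisfy the braid relations and that
$\sum_{w\in W}\|B_w\|<\infty$. Then
\[
 P:=\sum_{w\in W}B_w\ge0,\qquad \ker P=\sum_{s\in S}\ker(1+B_s).
\]
\end{proposition}

\begin{proof}
The case $S=\emptyset$ is trivial, and we argue by induction on $|S|$. For
$J\subset S$ let $P_J$ be the sum of the $B_w$ over the subgroup generated by
$J$. Let $R_J$ be the sum over those $w$ with $\ell(sw)>\ell(w)$ for all
$s\in J$. Then $P=P_JR_J$ and $R_S=1$. Put $B_*=B_{w_0}$ if $W$ is finite
with longest element $w_0$, and $B_*=0$ otherwise. Only a longest element has
every generator as a descent, so inclusion--exclusion gives
\begin{equation}\label{eq:solomon}
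 \sum_{J\subsetneq S}(-1)^{|J|}R_J=B_*-(-1)^{|S|}.
\end{equation}

Suppose first that all $\|B_s\|<1$. We claim that $P$ is invertible. By
induction, $P_J$ is invertible for $J\ne S$. If $Px=0$, then $R_Jx=0$ for all
these $J$. Since $\|B_*\|<1$, \eqref{eq:solomon} gives $x=0$. In the general
case, apply the claim to $tB_s$ for $0\le t<1$. The self-adjoint operators
$\sum t^{\ell(w)}B_w$ are invertible, continuous in $t$, and equal to $1$ at
$t=0$. Hence they are positive, and letting $t\to1$ gives $P\ge0$.

Put $\cN=\sum_s\ker(1+B_s)$. From $P=P^*=R_{\{s\}}^*(1+B_s)$ we get
$\cN\subset\ker P$. Now let $x\in\ker P$ be orthogonal to $\cN$. By
induction, $R_Jx\in\ker P_J\subset\cN$ for $J\ne S$. Thus \eqref{eq:solomon}
gives
\[
 \langle B_*x,x\rangle=(-1)^{|S|}\|x\|^2 .
\]
If $W$ is infinite, then $x=0$. If $W$ is finite, then $\|B_{w_0}x\|=\|x\|$.
Since $B_{w_0}=B_{w_0w^{-1}}B_w$, it follows that $\|B_wx\|=\|x\|$ for all
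$w$. For $\ell(sw)>\ell(w)$ the self-adjoint contraction $B_s$ therefore
preserves the norm of $B_wx$, so $B_s^2B_wx=B_wx$. Hence $B_sB_wx=B_{sw}x$
for all $s$ and $w$, and $B_wx-B_{sw}x\in\ker(1+B_s)$. Consequently
$B_wx\equiv x$ modulo $\cN$ for every $w$. Then $0=Px\equiv|W|x$, so
$x\in\cN$ and $x=0$.
\end{proof}

We return to the setting of Theorem~\ref{thm:hecke}. The gap provides the
summability required above.

\begin{lemma}\label{lem:decay}
There are $C>0$ and $\theta<1$, depending only on $\cH$ and $\delta$, such
that $\|U_w\|\le C\theta^{\ell(w)}$ for all $w\in\tW$ in every unitary module
with gap $\delta$.
\end{lemma}

\begin{proof}
The spectrum of $U_s$ lies in $\{1,-1/q_s\}$, so
\begin{equation}\label{eq:step}
 \|m-U_sm\|^2=\frac{q_s+1}{q_s-1}\bigl(\|m\|^2-\|U_sm\|^2\bigr)
 \qquad(m\in\cM).
\end{equation}
Choose $n$ larger than the length of every element of every finite standard
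parabolic subgroup of $W$. A reduced word of length $n$ then contains all the
letters of some $S_j$. Let $w$ be its product, let $\|m\|=1$, and put
$\varepsilon=1-\|U_wm\|^2$. Apply the $n$ factors of $U_w$ to $m$ one after
another. By \eqref{eq:step}, each of them moves the current vector by
$O(\sqrt\varepsilon)$. Hence $\|m-U_sm\|=O(\sqrt\varepsilon)$ for every
letter $s$ of the word, and
$\delta\le\langle\Delta_jm,m\rangle=O(\sqrt\varepsilon)$. The implied
constants depend only on $\cH$. So $\|U_w\|$ is bounded away from $1$ when
$\ell(w)=n$. Finally, cut any reduced word into blocks of length $n$, and
note that $U_\gamma$ is unitary for $\gamma\in\Omega$.
\end{proof}

Since $\tW$ has polynomial growth, $\sum_w\|U_w\|$ converges uniformly over
the modules with gap $\delta$. This proves the summability and the upper
bound in Theorem~\ref{thm:hecke}.

\section{Strict positivity for Hecke algebras}\label{sec:hecke}

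We may assume that $\Lambda$ is as large as possible, that is, that it
consists of all translations that normalize $W$ and preserve the parameters.
Indeed, enlarging $\Lambda$ enlarges the finite group $\Omega$, and the
induced module is a finite orthogonal sum of twists of $\cM$ by elements of
the larger group. It has the same gap, and the new function $\varphi_v$ is
the old one extended by zero.

The maximal lattice is a direct sum over the components of $W$. Each summand
is the coweight lattice, with one exception. In types $\widetilde A_1$ and
$\widetilde C_n$ with different parameters at the two end nodes, it is
$\Z^n$, on which $W_0$ acts by signed permutations. In every case the edges
of the dominant chamber are spanned by a basis $\omega_1,\dots,\omega_r$ of
$\Lambda$, with $s_i\omega_j=\omega_j$ for $j\ne i$. Let
$\alpha_1,\dots,\alpha_r$ be the dual basis and
$\alpha_i^\vee=2\alpha_i/|\alpha_i|^2$. Then
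\[
 s_ix=x-\alpha_i(x)\alpha_i^\vee,\qquad
 \alpha_i^\vee=\sum_jc_{ij}\omega_j,\qquad
 c_{ij}=\alpha_j(\alpha_i^\vee)\in\Z,\qquad c_{ii}=2 .
\]

\begin{proof}[Proof of Theorem~\ref{thm:hecke}]
In steps (a)--(c) we assume that $\cM=\cH v$ is nonzero and
finite-dimensional. We fix $\xi\in\widehat\Lambda$ and prove that
$\widehat\varphi_v(\xi)>0$.

\smallskip
\noindent\emph{(a) Null vectors.}
Let $\cV$ be the space of functions $f$ on $\tW$ with
$f(t_\mu w)=\xi(\mu)f(w)$, with the norm
$\|f\|^2=|W_0|^{-1}\sum_{u\in W_0}|f(u)|^2$. Right translation is a unitary
representation $\sigma$ of $\tW$ on $\cV$. Put $f_0(w)=\xi(w0)$. On
$\cM\otimes\cV$ set
\[
 B_w=U_w\otimes\sigma(w),\qquad P=\sum_{w\in W}B_w,\qquad
 \Pi=\frac1{|\Omega|}\sum_{\gamma\in\Omega}B_\gamma,\qquad x_0=v\otimes f_0 .
\]
The operator $\Pi$ is an orthogonal projection that commutes with $P$. Since
$\langle\sigma(w)f_0,f_0\rangle=|W_0|^{-1}\sum_{u\in W_0}\xi(uw0)$ and
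$\varphi_v$ is $W_0$-invariant,
\begin{equation}\label{eq:form}
 |\Omega|\,\langle P\Pi x_0,\Pi x_0\rangle
 =\sum_{w\in\tW}\langle B_wx_0,x_0\rangle
 =\sum_{\mu\in\Lambda}\varphi_v(\mu)\sum_{u\in W_0}\xi(u\mu)
 =|W_0|\,\widehat\varphi_v(\xi).
\end{equation}
Proposition~\ref{prop:sum} applies to $P$ by Lemma~\ref{lem:decay}. Because
$q_s>1$,
\[
 \ker(1+B_s)=\ker(1-U_s)\otimes\ker(1+\sigma(s)).
\]
So $\widehat\varphi_v(\xi)\ge0$, and equality would put $\Pi x_0$ in the sum
of these spaces. It is therefore enough to construct a linear functional $Z$
on $\cM\otimes\cV$ such that
\begin{equation}\label{eq:Z}
 Z=0\text{ on }\ker(1+B_s)\ \ (s\in S),\qquad
 Z\circ B_\gamma=Z\ \ (\gamma\in\Omega),\qquad Z(x_0)\ne0 .
\end{equation}

\smallskip
\noindent\emph{(b) Plane waves.}
Counting walls shows that
\begin{equation}\label{eq:add}
 U_{t_\mu w}=U_{t_\mu}U_w\quad\text{if $\mu$ is dominant and $w\alc$ lies in
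 the dominant chamber.}
\end{equation}
In particular the invertible operators $U_{t_\mu}$, $\mu$ dominant, form a
commutative semigroup. Their transposes have a common eigenvector. Thus there
are a nonzero linear functional $\eta$ on $\cM$ and a homomorphism
$\chi:\Lambda\to\C^\times$ with $\eta\circ U_{t_\mu}=\chi(\mu)\eta$ for
dominant $\mu$. Lemma~\ref{lem:decay}, applied to the powers of
$t_{\omega_j}$, gives
\begin{equation}\label{eq:y}
 y_j:=-\log|\chi(\omega_j)|>0\qquad(1\le j\le r).
\end{equation}
By Bernstein's basis theorem \cite[\S3]{Lu}, the elements
$U_{t_\mu}U_{t_\nu}^{-1}U_u$, with $\mu,\nu$ dominant and $u\in W_0$, span
$\cH$. Since $\cM=\cH v$, this forces $\eta(v)\ne0$. We normalize
$\eta(v)=1$.

For $m\in\cM$ and $w\in\tW$ choose $\nu\in\Lambda$ such that $t_\nu w\alc$
lies in the dominant chamber, and put
\[
 F_m(w)=\chi(\nu)^{-1}\eta(U_{t_\nu w}m).
\]
By \eqref{eq:add} this does not depend on $\nu$. The Hecke relations give
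\begin{equation}\label{eq:F}
 \begin{gathered}
 F_m(t_\mu w)=\chi(\mu)F_m(w),\qquad
 F_m(w\gamma)=F_{U_\gamma m}(w)\quad(\gamma\in\Omega),\\
 F_m(ws)=F_m(w)\quad\text{if }s\in S\text{ and }U_sm=m .
 \end{gathered}
\end{equation}
In particular $F_v(w)=\chi(w0)$.

\smallskip
\noindent\emph{(c) Folding.}
We first choose the numbering of the simple reflections. For a nonempty set
$J$ of indices, put $\zeta=\sum_{j\in J}y_j\alpha_j\ne0$. Then
$\sum_{i\in J}y_i\langle\zeta,\alpha_i\rangle=|\zeta|^2>0$. By \eqref{eq:y},
some $i\in J$ satisfies $\zeta(\alpha_i^\vee)=\sum_{j\in J}c_{ij}y_j>0$. Start
with the full index set, put such an $i$ last, remove it and repeat. This
gives a numbering with
\begin{equation}\label{eq:order}
 \sum_{j\le i}c_{ij}y_j>0\qquad(1\le i\le r).
\end{equation}

Let $p_i:E\to E$ be the identity on $\{\alpha_i\ge0\}$ and $s_i$ on
$\{\alpha_i\le0\}$, and put $p=p_r\circ\dots\circ p_1$. These maps lift to
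$\tW$: set $p_i(w)=w$ if $\alpha_i>0$ on $w\alc$, and $p_i(w)=s_iw$
otherwise. If the adjacent alcoves $w\alc$ and $ws\alc$ are separated by
$\ker\alpha_i$, then $ws=s_iw$ and $p_i(ws)=p_i(w)$. Otherwise
$p_i(ws)=p_i(w)s$. Hence
\begin{equation}\label{eq:p}
 p(ws)\in\{p(w),\,p(w)s\},\qquad p(w\gamma)=p(w)\gamma,\qquad p(w)0=p(w0)
\end{equation}
for $s\in S$ and $\gamma\in\Omega$.

To find the regions where $p$ is linear, put
\[
 \omega_i^+=\omega_i,\qquad\omega_i^-=-\omega_i-\sum_{j>i}c_{ij}\omega_j .
\]
By triangularity, $(\omega_i^{\epsilon_i})_i$ is a basis of $\Lambda$ for
every $\epsilon\in\{+,-\}^r$. Let $C_\epsilon$ be the cone it spans. (These
cones form the fan of a Bott tower \cite{GK}.) Every $x\in E$ has a unique
expression
\[
 x=\sum_i(n_i^+\omega_i^++n_i^-\omega_i^-),\qquad n_i^\pm\ge0,\quad
 n_i^+n_i^-=0,
\]
found recursively from $n_i^+-n_i^-=\alpha_i(x)+\sum_{j<i}c_{ji}n_j^-$.
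Induction on $i$ gives
\begin{equation}\label{eq:linear}
 \alpha_i(p_{i-1}\cdots p_1x)=n_i^+-n_i^-,\qquad
 p_i\cdots p_1x=x+\sum_{j\le i}n_j^-\alpha_j^\vee .
\end{equation}
Thus $C_\epsilon$ is a union of closed Weyl chambers, and in its interior the
$i$-th fold reflects exactly when $\epsilon_i=-$. So there is
$u_\epsilon\in W_0$ such that $p=u_\epsilon$ on $C_\epsilon$, and
$p(w)=u_\epsilon w$ whenever $w\alc\subset C_\epsilon$. Moreover
$p(\omega_i^+)=\omega_i$ and $p(\omega_i^-)=\omega_i^-+\alpha_i^\vee$, so
\begin{equation}\label{eq:pair}
 p(\omega_i^+)+p(\omega_i^-)=\sum_{j\le i}c_{ij}\omega_j .
\end{equation}

The formal series $\sum_{\mu\in\Lambda}z_\mu X^\mu$ form a module over the
Laurent polynomials $\C[\Lambda]$. Define
\[
 Y_i^\pm=\chi\bigl(p(\omega_i^\pm)\bigr)X^{\omega_i^\pm},\qquad
 G_{m,w}=\prod_{i=1}^r(1-Y_i^+)(1-Y_i^-)\cdot
 \sum_{\mu\in\Lambda}F_m\bigl(p(t_\mu w)\bigr)X^\mu .
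\]
We claim that $G_{m,w}$ is a Laurent polynomial. Each alcove $t_\mu w\alc$
lies in exactly one cone. For fixed $\epsilon$, the set of $\mu$ with
$t_\mu w\alc\subset C_\epsilon$ is a translate of
$\sum_i\Z_{\ge0}\,\omega_i^{\epsilon_i}$, as one sees by testing a single
interior point of $w\alc$. On this set
$F_m(p(t_\mu w))=\chi(u_\epsilon\mu)F_m(u_\epsilon w)$ by \eqref{eq:F}. The
corresponding part of the series is therefore a scalar multiple of a monomial
times $\prod_i\sum_{n\ge0}(Y_i^{\epsilon_i})^n$. Multiplication by
$\prod_i(1-Y_i^{\epsilon_i})$ removes the geometric series, which proves the
claim.

Let $g_m(w)$ be the value of $G_{m,w}$ at $X^\mu=\xi(\mu)$. It is linear in
$m$. Shifting the summation index gives
$g_m(t_\nu w)=\xi(\nu)^{-1}g_m(w)$, so we can define
\[
 Z(m\otimes f)=\frac1{|W_0|}\sum_{w\in\Lambda\backslash\tW}g_m(w)f(w).
\]
If $U_sm=m$, then $g_m(ws)=g_m(w)$ by \eqref{eq:F} and \eqref{eq:p}. If also
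$\sigma(s)f=-f$, the substitution $w\mapsto ws$ shows that $Z(m\otimes f)=0$.
Likewise $g_{U_\gamma m}(w)=g_m(w\gamma)$, which gives $Z\circ B_\gamma=Z$.

It remains to compute $Z(x_0)$. For $u\in W_0$ we have $f_0(u)=1$ and
$F_v(p(t_\mu u))=\chi(p(\mu))$. In the coordinates $n_i^\pm$ of $\mu$,
\[
 \chi(p(\mu))X^\mu=\prod_i(Y_i^+)^{n_i^+}(Y_i^-)^{n_i^-}.
\]
For each $i$, separate the terms with $n_i^-=0$ from those with $n_i^-\ge1$.
This gives
\[
 G_{v,u}=\prod_{i=1}^r\bigl[(1-Y_i^-)+Y_i^-(1-Y_i^+)\bigr]
 =\prod_{i=1}^r(1-Y_i^+Y_i^-),
\]
and $Z(x_0)$ is the value of this product at $\xi$. By \eqref{eq:pair} and
\eqref{eq:order}, the value of $Y_i^+Y_i^-$ has modulus
$\exp(-\sum_{j\le i}c_{ij}y_j)<1$. Hence $Z(x_0)\ne0$. This proves
\eqref{eq:Z}, and so $\widehat\varphi_v(\xi)>0$.

\smallskip
\noindent\emph{(d) Uniformity.}
Let $\mathcal S$ be the set of linear functionals $\tau$ on $\cH$ such that
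\[
 \tau(1)=\tau(U_{s_i})=1,\qquad\tau(h^*h)\ge0,\qquad
 \tau\bigl(h^*(\Delta_j-\delta)h\bigr)\ge0
\]
for all $i$, $j$ and $h\in\cH$. The algebra $\cH$ is generated by projections
and unitaries, so the GNS construction produces bounded operators. It
identifies $\mathcal S$ with the set of functionals
$h\mapsto\langle hv,v\rangle$, where $v$ is a spherical unit vector in a
unitary module with gap $\delta$. We may assume that $\mathcal S$ is not
empty. It is convex, and it is compact for pointwise convergence since
$|\tau(U_w)|\le1$.

By Lemma~\ref{lem:decay}, the function
$(\tau,\xi)\mapsto\sum_\mu\tau(U_{t_\mu})\xi(\mu)$ is continuous on
$\mathcal S\times\widehat\Lambda$. It is real-valued and affine in $\tau$. Its
minimum is therefore attained at a pair $(\tau,\xi)$ with $\tau$ extreme. The
cyclic module of an extreme $\tau$ is irreducible, because an orthogonal
decomposition of the module would decompose $\tau$ within $\mathcal S$. The
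algebra $\cH$ is a finitely generated module over its centre \cite[\S3]{Lu},
so by Schur's lemma this module is finite-dimensional. Steps (a)--(c) show
that the minimum is positive. This is the lower bound in \eqref{eq:hecke}.
\end{proof}

\subsection{Non-archimedean groups}\label{sec:padic}

Let $G$ be non-archimedean, and take the vertex fixed by $K$ as the origin of
the apartment. Let $\mathcal I\subset K$ be the pointwise stabilizer of an
alcove at the origin. We use the following structure theory
\cite{IM}, \cite[\S\S1 and~3]{Ti}. The normalizer of $A$ acts on the apartment
through a group $\tW=\Lambda\rtimes W_0$ as in Section~\ref{sec:main}, and
$A/(A\cap K)$ embeds in $\Lambda$ as a sublattice $\Lambda_A$ of finite
index. The convolution algebra of compactly supported
bi-$\mathcal I$-invariant measures is $\cH$, with
$q_s=[\mathcal Is\mathcal I:\mathcal I]>1$. The element $U_w$ is the
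invariant probability measure on $\mathcal Iw\mathcal I$. So if $\pi$ is
unitary and $v$ is $K$-fixed, then $v$ is a spherical vector in the unitary
module $\pi^{\mathcal I}$, and $\langle\pi(a)v,v\rangle=\varphi_v(\mu)$ when
$a\in A$ maps to $\mu$.

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:mix}, it remains to prove Proposition~\ref{prop:alt} for
$G$. Let $A_j$ be the preimage in $A$ of the translation lattice of the
subgroup generated by $S_j$. It is noncompact since $\Lambda_A$ has finite
index. A positive definite spherical function is
$\langle\pi(\cdot)v,v\rangle$, with $\pi$ irreducible and unitary and $v$ a
$K$-fixed unit vector. The module $\pi^{\mathcal I}$ is irreducible, hence
finite-dimensional.

If some $\Delta_j$ has a kernel, then $\Delta_j=0$ by irreducibility, and
$\varphi=1$ on $A_j$. Otherwise the module has a gap, and
Theorem~\ref{thm:hecke} applies. The Fourier transform of
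$\varphi_v|_{\Lambda_A}$ at a character is the average of $\widehat\varphi_v$
over the extensions of that character to $\Lambda$. Hence it is positive.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:riesz}]
Since $G$ is simply connected, it is generated by the compact subgroups
$\mathcal I\cup\mathcal Is\mathcal I$, $s\in S$. On $\pi^{\mathcal I}$ we
have $1-U_s=(1+q_s^{-1})(1-e_s)$, where $e_s$ is the projection onto the
vectors fixed by $\mathcal I\cup\mathcal Is\mathcal I$. The group $G$ has
property~(T) \cite[Chapter~1]{BHV}, so the union of these subgroups is a
Kazhdan set. Thus $\pi^{\mathcal I}$ has a gap that does not depend on $\pi$.
The assertion follows from \eqref{eq:hecke} and Parseval's identity.
\end{proof}

\section{Explicit formulas and examples}\label{sec:examples}

\subsection{The projective plane}

To obtain \eqref{eq:example}, write
$\Gamma(\frac34)|y|^{-3/2}=\int_0^\infty e^{-s|y|^2}s^{-1/4}\,ds$ and
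substitute $t_j=se^{2x_j}$. For $\sum\xi_j=0$ this gives
\[
 \int_{x_1+x_2+x_3=0}|e^xu|^{-3/2}e^{i\langle\xi,x\rangle}\,dx
 =C\prod_{j=1}^3\Gamma\Bigl(\frac14+\frac{i\xi_j}2\Bigr)|u_j|^{-1/2-i\xi_j}
\]
with $C>0$. Integration over the sphere is a Dirichlet integral. It
contributes a positive multiple of $\prod_j\Gamma(\frac14-\frac{i\xi_j}2)$.

\subsection{Hall--Littlewood polynomials and trees}

Let $W$ be irreducible, let all parameters equal a real number $q>1$, and let
$\Lambda$ be the coweight lattice. For $z\in\widehat\Lambda$ the principal
series module with parameter $z$ is unitary \cite{Op}. By Macdonald's formula
\cite{Ma,NR}, its spherical function at a dominant $\mu$ is the normalized
Hall--Littlewood polynomial
\[
 \varphi_z(\mu)=\frac{q^{-\ell(t_\mu)/2}}{\sum_{u\in W_0}q^{-\ell(u)}}
 \sum_{u\in W_0}z(u\mu)\prod_{\alpha>0}
 \frac{1-q^{-1}z(-u\alpha^\vee)}{1-z(-u\alpha^\vee)} .
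\]
This function vanishes at infinity, so the spherical vector is orthogonal to
$\ker\Delta_1$ and generates a module with a gap. Theorem~\ref{thm:hecke}
gives
\[
 \sum_{\mu\ \mathrm{dominant}}\varphi_z(\mu)\sum_{\nu\in W_0\mu}\xi(\nu)>0
 \qquad(z,\xi\in\widehat\Lambda),
\]
whether or not $q$ is a prime power.

In rank one, $\Lambda=\Z$, and for integral $q$ the function $\varphi_z$ is a
spherical function of the $(q+1)$-regular tree. Put $a=z/\sqrt q$ and
$b=1/(z\sqrt q)$. Summing two geometric series gives
\[
 \widehat\varphi_z(\xi)=\frac{q-1}{q+1}\cdot
 \frac{(1-a^2)(1-b^2)}{(1-a\xi)(1-a\xi^{-1})(1-b\xi)(1-b\xi^{-1})} .
\]
The formula remains valid on the complementary series, where $a$ and $b$ are
real and of modulus less than one. For $\chi(\omega_1)=a$, the factor $1-a^2$
is the number $Z(x_0)$ of step~(c). As $a\to1$ the transform tends to zero at
every $\xi\ne1$. So the lower bound in \eqref{eq:hecke} must depend on the
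gap.

\subsection{Limits of the results}\label{sec:limits}

In Theorem~\ref{thm:main}, invariance under $K$ cannot be weakened to
invariance under an Iwahori subgroup. Let $G=\mathrm{PGL}_2(\mathbb Q_p)$,
let $a\in A$ move the origin of the tree to a neighbour, and let $v\ne0$ be a
$K$-fixed vector in a unitary principal series representation. Then
$v-\pi(a)v$ is nonzero and fixed by an Iwahori subgroup. Its spectral density
contains the factor $|1-\xi(a)|^2$ and vanishes at $\xi=1$.

Theorem~\ref{thm:hecke} suggests that the tempered Heckman--Opdam functions
have positive Fourier transforms for all positive multiplicities.
Theorem~\ref{thm:main} proves this for the multiplicities of symmetric
spaces. Our proof uses a unitary representation of the group, and it leaves
the case of general multiplicities open.

\end{document}
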